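\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KP}{K(\mathcal{P}(\mathbb{N}))}
\newcommand{\SE}{\mathcal{SE}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The isomorphism class of $c_0$]{A short proof that the isomorphism class of $c_0$ is complete analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kurka's theorem that being isomorphic to $c_0$ is a complete analytic property of separable Banach spaces. It rests on a Bourgain-Delbaen construction with a single rule: go through all rational functionals, and accept each one that satisfies the desired upper estimate.
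\end{abstract}
\maketitle

\section{Introduction and the main result}

In B.~Bossard's coding of separable Banach spaces \cite{bossard}, every isomorphism class is analytic. Whether the class of $c_0$ is Borel was a question of G.~Godefroy \cite{godefroy}. O.~Kurka first settled the corresponding question for subspaces of $c_0$ \cite{kurkats}, and then answered the original one in \cite{kurka}. The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Kurka] \label{thmmain}
The separable Banach spaces that are isomorphic to $c_0$ form a complete analytic, and hence non-Borel, set in the Effros Borel structure.
\end{theorem}

The only earlier proof known to us is that of \cite{kurka}. It assigns to each compact family $\M$ of subsets of $\N$ a space which is isomorphic to $c_0$ if $\M$ has an infinite member, and which contains no copy of $c_0$ otherwise. A theorem of Hurewicz then applies. We keep this plan and change the spaces.

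Kurka's spaces are adapted from an example of S.~A.~Argyros, I.~Gasparis and P.~Motakis \cite{agm}, built by the method of J.~Bourgain and F.~Delbaen \cite{bd}. Their functionals are given by explicit formulas involving ranks, ages and weighted averages. One induction bounds the extension operators, a second gives an upper $c_0$-estimate, and a third, on the age, gives a lower estimate. Tsirelson-like spaces supply the weights, and $c_0$ is recognized through a structure theorem for $\mathcal{L}_\infty$-spaces (\cite{rosenthal} or \cite{jz}).

We prescribe no formula for the functionals. The upper estimate is instead made the condition on which a functional is accepted. It then holds by the triangle inequality (Claim~\ref{claimupper}), and an infinite member of $\M$ yields an explicit isomorphism onto $c_0$. What has to be shown is that this condition lets in enough functionals to exclude $c_0$ in the other case. The reason is that differences of two accepted functionals provide block functionals whose size does not depend on the constant in the condition (Claim~\ref{claimdiff}). A suitable average of these can be doubled and still be accepted. None of the three inductions is needed, and neither are Tsirelson-like spaces or the theory of $\mathcal{L}_\infty$-spaces.

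Several ingredients are borrowed. Besides the plan, we take from \cite{kurka} the use of averages that are small on all members of $\M$, and the observation that each stage of the construction depends on a finite trace of $\M$. The description of Bourgain-Delbaen spaces by triangular bases is due to S.~A.~Argyros and R.~G.~Haydon \cite[Section~3]{ah}. Pairs of functionals with almost equal initial parts are used, for another purpose, in \cite[Section~4]{agm}. The last step in excluding $c_0$ is the blocking argument of R.~C.~James \cite{james}.

\section{Preliminaries}

Scalars are real and $\N = \{1, 2, \dots\}$. We write $c_{00}$ for the space of finitely supported sequences, $e_1, e_2, \dots$ for its unit vectors, and $\langle g, x \rangle = \sum_n g(n)x(n)$ for $g \in \mathbb{R}^{\N}$ and $x \in c_{00}$. A vector is \emph{rational} if all its coordinates are. For $E \subset \N$, the vector $Ex$ agrees with $x$ on $E$ and vanishes elsewhere. A \emph{block sequence} is a sequence of non-zero vectors of $c_{00}$ with $\supp x_1 < \supp x_2 < \dots$.

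The unit vector basis of $c_0$ is weakly null, so the selection principle of C.~Bessaga and A.~Pe\l czy\'nski \cite{bp} has the following familiar consequence.

\begin{fact} \label{factbp}
If a Banach space with Schauder basis $(e_n)$ contains an isomorphic copy of $c_0$, then some block sequence is equivalent to the unit vector basis of $c_0$.
\end{fact}

Let $\SE$ be the set of closed linear subspaces of $C([0,1])$. Its \emph{Effros Borel structure} is generated by the sets $\{ X : X \cap U \neq \emptyset \}$ with $U$ open, and makes it a standard Borel space \cite{bossard}. Classes of separable Banach spaces are viewed as subsets of $\SE$. The mapping
$$ \sigma : C([0,1])^{\N} \to \SE, \qquad \sigma(u_1, u_2, \dots) = \overline{\mathrm{span}} \, \{ u_1, u_2, \dots \}, $$
is Borel, because the closed span meets an open set $U$ exactly when some rational combination of the $u_n$ lies in $U$.

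In standard Borel spaces, the \emph{analytic} sets are the images of Borel sets under Borel mappings. An analytic set is \emph{complete analytic} if every analytic set is its preimage under a Borel mapping.

We identify $\mathcal{P}(\N)$ with the Cantor space $\{0,1\}^{\N}$, and $\KP$ is the space of its compact subsets with the Vietoris topology. If $V \subset \mathcal{P}(\N)$ is clopen, then so is $\{ \M \in \KP : \M \cap V \neq \emptyset \}$. Hence, for each $n$, the \emph{trace} $\{ A \cap [1,n] : A \in \M \}$ is a locally constant function of $\M$.

\section{Compact families of finite sets}

The next lemma is a form of V.~Pt\'ak's lemma \cite{ptak}. In \cite[Section~3]{kurka} it is derived from properties of Tsirelson-like spaces. We recall the classical argument by weak convergence.

\begin{lemma} \label{lemmptak}
Suppose that all members of $\M \in \KP$ are finite. Given pairwise disjoint finite sets $I_1, I_2, \dots \subset \N$ and $\varepsilon > 0$, there are $\alpha_1, \dots, \alpha_r \geq 0$ with sum $1$ such that
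$$ \sum_{k \leq r, \; I_k \cap A \neq \emptyset} \alpha_k \leq \varepsilon \qquad \text{for all } A \in \M. $$
\end{lemma}

\begin{proof}
Let $\varphi_k \in C(\M)$ be the indicator of the clopen set $\{ A \in \M : I_k \cap A \neq \emptyset \}$. A finite set meets only finitely many $I_k$, so $\varphi_k \to 0$ pointwise. By dominated convergence, $\varphi_k \to 0$ weakly. By Mazur's theorem, some convex combination $\sum_{k \leq r} \alpha_k \varphi_k$ has norm at most $\varepsilon$.
\end{proof}

\section{A Bourgain-Delbaen construction}

For $A \subset \N$, let $\I(A)$ be the partition of $\N$ into intervals obtained by cutting between $a$ and $a+1$ for each $a \in A$. For example, $\I(\{m\})$ consists of $[1,m]$ and $(m,\infty)$. An interval disjoint from $A$ lies within one member of $\I(A)$.

Fix, once and for all, a sequence $q_1, q_2, \dots$ in $c_{00}$ in which every rational vector occurs infinitely often and which satisfies $\supp q_n \subset [1,n)$. (Start from any sequence with the first property, and replace by $0$ the terms that violate the second.)

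Let $\M \in \KP$. The family $\M^+ = \M \cup \{ \emptyset, \{1\}, \{2\}, \dots \}$ is compact too. We define recursively vectors
$$ f_n = e_n + h_n, \qquad \supp h_n \subset [1,n). $$
Once $f_1, \dots, f_{n-1}$ are known, they form a basis of the space of vectors supported in $[1,n)$. For such a vector $g = \sum_{i<n} a_i f_i$, put
$$ p(g) = \sum_{i<n} |a_i|, \qquad v_A(g) = \sum_{E \in \I(A)} p(Eg), \qquad v(g) = \max_{A \in \M^+} v_A(g). $$
The maximum exists, since $v_A(g)$ depends on $A$ only through $A \cap [1,n)$. The rule of the construction is
\begin{equation} \label{eqrule}
h_n = \begin{cases} q_n & \text{if } v(q_n) \leq 8, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
Later steps do not change the values already assigned. We thus obtain an algebraic basis $(f_n)$ of $c_{00}$ and two norms $p \leq v$ on $c_{00}$.

\begin{claim} \label{claimupper}
For all $g \in c_{00}$, we have $v(g) \leq 17 \, p(g)$.
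\end{claim}

\begin{proof}
By \eqref{eqrule}, $p(h_n) \leq v(h_n) \leq 8$. The support of $e_n$ is a single point, so $v(e_n) = p(e_n) \leq p(f_n) + p(h_n) \leq 9$. Hence $v(f_n) \leq 17$, and $v(\sum a_n f_n) \leq 17 \sum |a_n|$.
\end{proof}

As $\{m\} \in \M^+$, the claim shows that $[1,m]f_n = \sum_{i \leq m} a_i f_i$ with $\sum |a_i| \leq 17$. Comparing $m$-th coordinates, we get $|f_n(m)| = |a_m| \leq 17$ for all $m$ and $n$. Therefore
$$ \Vert x \Vert = \sup_n |\langle f_n, x \rangle| $$
is finite on $c_{00}$. It is a norm because the $f_n$ span $c_{00}$. \emph{We define $X_{\M}$ as the completion of $(c_{00}, \Vert \cdot \Vert)$.} The same expansion of $[1,m]f_n$ gives
\begin{equation} \label{eqbasis}
\Vert [1,m]x \Vert = \sup_n |\langle [1,m]f_n, x \rangle| \leq 17 \max_{i \leq m} |\langle f_i, x \rangle| \leq 17 \Vert x \Vert,
\end{equation}
so $(e_n)$ is a Schauder basis of $X_{\M}$.

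\begin{claim} \label{claimlower}
For all $g, x \in c_{00}$, we have $|\langle g, x \rangle| \leq \frac{1}{8} v(g) \Vert x \Vert$.
\end{claim}

\begin{proof}
By homogeneity, it suffices to show that $|\langle g, x \rangle| \leq \Vert x \Vert$ when $v(g) < 8$. Approximating $g$ by vectors with the same support, we may assume that $g$ is rational. Choose $n > \supp x$ with $q_n = g$. Then $f_n = e_n + g$ by \eqref{eqrule}, and so $|\langle g, x \rangle| = |\langle f_n, x \rangle| \leq \Vert x \Vert$.
\end{proof}

\begin{claim} \label{claimdiff}
Let $(x_j)$ be a block sequence with $\Vert x_j \Vert > 1$ for all $j$, and let $m \in \N$. Then there are $j \in \N$ and $g \in c_{00}$ such that $x_j$ and $g$ are supported in $(m,\infty)$, $p(g) \leq 3$ and $\langle g, x_j \rangle > 1$.
\end{claim}

\begin{proof}
For each $j$, choose $n_j$ with $|\langle f_{n_j}, x_j \rangle| > 1$. The vectors $[1,m]f_{n_j}$ form a bounded sequence in a finite-dimensional space, so there is an infinite set $S \subset \N$ such that
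$$ p\big( [1,m](f_{n_j} - f_{n_i}) \big) \leq 1 \qquad \text{for all } i, j \in S. $$
Fix $i \in S$, take $j \in S$ with $\supp x_j > \max \{ m, n_i \}$, and put
$$ g = (m,\infty)(f_{n_j} - f_{n_i}). $$
Then $p(g) \leq p(f_{n_j} - f_{n_i}) + 1 \leq 3$. Since $f_{n_i}$ is supported in $[1,n_i]$, we have $\langle g, x_j \rangle = \langle f_{n_j}, x_j \rangle$. So $g$ or $-g$ is as required.
\end{proof}

\begin{claim} \label{claimdouble}
Suppose that all members of $\M$ are finite, and let $(x_j)$ be a block sequence with $\Vert x_j \Vert > 1$ for all $j$. Then $\Vert \sum_{j \in F} x_j \Vert > 2$ for some finite $F \subset \N$.
\end{claim}

\begin{proof}
Repeated use of Claim~\ref{claimdiff} gives finite intervals $I_1 < I_2 < \dots$ and vectors $x_{j_k}$, $g_k$ supported in $I_k$, with $p(g_k) \leq 3$ and $\langle g_k, x_{j_k} \rangle > 1$. Apply Lemma~\ref{lemmptak} to $\M^+$, these intervals and $\varepsilon = 1/51$, and put
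$$ g = \sum_{k \leq r} \alpha_k g_k, \qquad x = \sum_{k \leq r} x_{j_k}. $$
Let $A \in \M^+$. If $A$ misses $I_k$, then $v_A(g_k) = p(g_k) \leq 3$. For the remaining $k$, whose weights $\alpha_k$ add up to at most $1/51$, Claim~\ref{claimupper} gives $v_A(g_k) \leq 51$. Hence $v_A(g) \leq 3 + 1$. Thus $v(g) \leq 4$, and Claim~\ref{claimlower} yields
\[ 1 < \sum_{k \leq r} \alpha_k \langle g_k, x_{j_k} \rangle = \langle g, x \rangle \leq \tfrac{1}{2} \Vert x \Vert. \qedhere \]
\end{proof}

\begin{proposition} \label{propdich}
{\rm (1)} If some member of $\M$ is infinite, then $X_{\M}$ is isomorphic to $c_0$.

{\rm (2)} If all members of $\M$ are finite, then $c_0$ does not embed into $X_{\M}$.
\end{proposition}

\begin{proof}
(1) Let $A \in \M$ be infinite, so that all intervals in $\I(A)$ are finite. For $n \in E \in \I(A)$, put $b_n = Ef_n$, and define
$$ Tx = \big( \langle b_n, x \rangle \big)_{n \in \N}, \qquad x \in c_{00}. $$
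The matrix of $T$ is block diagonal, and its blocks are finite triangular matrices with ones on the diagonal. So $T$ is a linear bijection of $c_{00}$ onto itself. By Claim~\ref{claimupper}, $p(b_n) \leq v_A(f_n) \leq 17$. Since $|\langle b_n, x \rangle| \leq p(b_n) \Vert x \Vert$, we get $\Vert Tx \Vert_\infty \leq 17 \Vert x \Vert$.

For the reverse estimate, let $m \in \N$ and $E \in \I(A)$, and write $Ef_m = \sum_{n \leq \max E} a_n f_n$. Restrict both sides to $E$. As $Ef_n = 0$ for $n < \min E$, the result is $Ef_m = \sum_{n \in E} a_n b_n$. Hence $|\langle Ef_m, x \rangle| \leq p(Ef_m) \Vert Tx \Vert_\infty$. Summing over $E$, we obtain
$$ |\langle f_m, x \rangle| \leq v_A(f_m) \Vert Tx \Vert_\infty \leq 17 \Vert Tx \Vert_\infty. $$
Thus $\Vert x \Vert \leq 17 \Vert Tx \Vert_\infty$, and $T$ extends to an isomorphism of $X_{\M}$ onto $c_0$.

(2) Otherwise, Fact~\ref{factbp} gives a block sequence $(u_i)$ equivalent to the unit vector basis of $c_0$. The numbers
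$$ s_m = \sup \Big\{ \Big\Vert \sum_{i \in F} u_i \Big\Vert : F \subset (m,\infty) \text{ finite} \Big\} $$
are finite and decrease to a positive limit. After scaling, this limit is $3/2$. Fix $m$ with $s_m \leq 2$. Since $s_n > 1$ for every $n$, there are finite sets $m < F_1 < F_2 < \dots$ such that each $x_j = \sum_{i \in F_j} u_i$ has norm greater than $1$. But $\Vert \sum_{j \in F} x_j \Vert \leq s_m \leq 2$ for every finite $F$, which contradicts Claim~\ref{claimdouble}.
\end{proof}

\section{Conclusion}

We still have to place the spaces $X_{\M}$ inside $C([0,1])$ in a Borel way. This is routine and could be deduced from \cite[Lemma~2.4]{kurkats}. For completeness, we give a direct argument, a parametrized form of the Banach-Mazur embedding.

\begin{lemma} \label{lemmborel}
There are linear isometric embeddings $J_{\M} : X_{\M} \to C([0,1])$ such that $\M \mapsto J_{\M}(X_{\M})$ is a Borel mapping from $\KP$ to $\SE$.
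\end{lemma}

\begin{proof}
The cube $Q = [-17,17]^{\N}$ is a compact convex subset of the Hilbert space with norm $(\sum_m 2^{-m} z(m)^2)^{1/2}$. Fix a continuous surjection $\pi : [0,1] \to Q$. (Map the Cantor set onto $Q$ and extend affinely over the gaps.)

Given $\M$, let $L_n \subset Q$ be the convex hull of $f_1, \dots, f_n$, and let $L$ be the closure of $\bigcup_n L_n$. The nearest point mappings $\rho_n : Q \to L_n$ and $\rho : Q \to L$ are $1$-Lipschitz and onto. For $z \in Q$, every cluster point of $(\rho_n(z))$ is a point of $L$ nearest to $z$. So $\rho_n \to \rho$ pointwise, and therefore uniformly. Put
$$ (J_{\M}x)(t) = \langle \rho(\pi(t)), x \rangle, \qquad x \in c_{00}, \; t \in [0,1]. $$
Then $\Vert J_{\M}x \Vert_\infty = \max_{z \in L} |\langle z, x \rangle| = \Vert x \Vert$, so $J_{\M}$ extends to an isometric embedding of $X_{\M}$.

The recursion \eqref{eqrule} determines $f_1, \dots, f_n$, and with them $\rho_n$, from the trace of $\M$ on $[1,n]$. Hence, for fixed $x \in c_{00}$, the element $\langle \rho_n(\pi(\cdot)), x \rangle$ of $C([0,1])$ is a locally constant function of $\M$. These elements converge in norm to $J_{\M}x$, so $\M \mapsto J_{\M}x$ is Borel. Finally, $J_{\M}(X_{\M}) = \sigma(J_{\M}e_1, J_{\M}e_2, \dots)$.
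\end{proof}

As in \cite{kurka}, the source of completeness is a theorem of Hurewicz, for which we refer to \cite[(27.4)]{kechris}.

\begin{theorem}[Hurewicz] \label{thmhur}
The families $\M \in \KP$ that have an infinite member form a complete analytic set.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The sequences equivalent to the unit vector basis of $c_0$ form an $F_\sigma$ subset of $C([0,1])^{\N}$. Its image under $\sigma$ is the isomorphism class of $c_0$, which is therefore analytic. By Proposition~\ref{propdich}, the preimage of this class under the Borel mapping of Lemma~\ref{lemmborel} is the set in Theorem~\ref{thmhur}. Hence the class is complete analytic. It is not Borel, because non-Borel analytic sets exist.
\end{proof}

We close with a remark that was not needed above. By \eqref{eqbasis}, the span of $e_1, \dots, e_m$ in $X_{\M}$ is $17$-isomorphic to $\ell_\infty^m$. So the spaces $X_{\M}$, like those of \cite{kurka}, are $\mathcal{L}_\infty$-spaces. In particular, the choice $\M = \{ \emptyset \}$ recovers the theorem of \cite{bd} that an infinite-dimensional $\mathcal{L}_\infty$-space need not contain $c_0$.

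\end{document}
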